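\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\el}{\mathrm{el}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\title{Deterministic Pushdown Transducers\\ with Outputs in a Group Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S\'enizergues proved that equivalence is decidable for deterministic pushdown
transducers whose output is a product of invertible rational matrices. Many
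transducers instead apply such a product to a value and output the result. Two
of them may then be equivalent although their products differ, and his theorem
does not apply.

We prove that equivalence is decidable for every group action whose equations
are Noetherian and decidable and whose chains of stabilizers have bounded
length. The two transducers may use their stacks in unrelated ways. This covers
linear and projective actions over the rationals, transducers that write a
string from both ends inward, and outputs in any hyperbolic group. We also show
that a decidable word problem is not enough: equivalence is undecidable over a
fixed finitely generated solvable group with decidable word problem.
\end{abstract}

\section{Introduction}
The decidability of equivalence for deterministic pushdown
automata~\cite{Sen01} allows us to compare recursive programs whose calls and
returns happen at different times. To compare what the programs compute, one
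attaches weights to the transitions and multiplies them along a run.
S\'enizergues showed that equivalence of the resulting transducers is decidable
for weights in an abelian group~\cite{Sen98}, and then for weights in
$\GL_d(\Q)$~\cite{Sen99}. The latter result includes transducers that write a
string from left to right. It leaves two natural questions which, as far as we
know, have remained open.

The first is what happens when the weights \emph{act} on a set of outputs. A run
with weights $g_1,\dots,g_k$ and final value $\xi$ then has the output
$g_1\cdots g_k\xi$. Discounted sums and continued fractions have this form. So
do strings written from both ends inward, and the functions computed by
sequences of invertible affine assignments. Such an output determines the product
of the weights only up to the stabilizer of $\xi$. Hence equivalence cannot be
tested by comparing products.

The second is whether the group has to be linear. A decidable word problem is
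necessary for deciding equivalence, and one may ask whether it is sufficient.

\smallskip

We answer both questions. We call an action \emph{admissible} if its systems of
equations are Noetherian and decidable, and its chains of pointwise stabilizers
have bounded length. Our main result, Theorem~\ref{thm:main}, is that
equivalence of deterministic pushdown transducers is decidable over every
admissible action. Linear and projective actions are admissible, which settles
all the examples above. So is the action of a hyperbolic group on itself, and
therefore linearity is not necessary. On the other hand, a decidable word
problem is not sufficient (Theorem~\ref{thm:undec}).

The proof follows Jan\v{c}ar's treatment of first-order grammars~\cite{Jan21},
which builds on the work of S\'enizergues and Stirling~\cite{Sen01,Sti01}. That
treatment uses two facts that fail in our setting. One is that there are
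finitely many terms of each size. We show instead that weighted terms of each
size have finitely many \emph{equivalence levels}. The other is that a
nontrivial equation allows a variable to be eliminated. Under a group action we
also meet equations $x=hx$, which eliminate nothing. We therefore assign a
stabilizer to each variable, and show that every equation we derive either
removes a variable or enlarges a stabilizer.

The invertibility of the weights and the comparison of whole outputs are both
essential to our argument. We do not decide equivalence of general weighted
pushdown automata, and we give no complexity bound.

\medskip

Section~\ref{sec:actions} defines admissible actions and transducers over them.
Section~\ref{sec:terms} introduces weighted terms and their levels.
Section~\ref{sec:decide} gives the decision procedure and proves it correct.
Section~\ref{sec:appl} contains the applications and the undecidability result.
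The last two sections discuss earlier work and the remaining problems.

\section{Group Actions and Pushdown Transducers}\label{sec:actions}
Let a group $G$ act from the left on a nonempty set $X$. Some elements of $G$
and $X$ have finite names and are called \emph{constants}. Only constants occur
in the input of an algorithm.

An \emph{equation} has the form $u\alpha=v\beta$. Here $u$ and $v$ are possibly
empty products of constants of $G$ and variables ranging over $G$, and each of
$\alpha,\beta$ is a constant of $X$ or a variable ranging over $X$. A subgroup
of $G$ is \emph{closed} if it equals
$\{g\mid g\xi=\xi\text{ for all }\xi\in Y\}$ for some $Y\subseteq X$.

\begin{defi}
The action is \emph{admissible}, with bound $c\ge1$, if the following hold.
\begin{description}
\item[(A1)] Every set of equations in finitely many variables has the same
solutions as one of its finite subsets.
\item[(A2)] It is decidable whether a Boolean combination of equations has a
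solution.
\item[(A3)] Every chain $H_0\subsetneq\dots\subsetneq H_k$ of closed subgroups
has $k\le c$.
\end{description}
\end{defi}

For a closed subgroup $H$, let $\hgt(H)\le c$ be the largest $k$ for which such
a chain starts with $H_0=H$. By (A3), every closed subgroup is the pointwise
stabilizer of at most $c$ points. Indeed, we can choose points of $Y$ one at a
time, for as long as the stabilizer of the chosen points can be made smaller.

\begin{defi}
A \emph{deterministic pushdown transducer} over the action has finite sets of
states, stack symbols and input letters, an initial pair $\tup{p_0,\gamma_0}$
of a state and a stack symbol, and finitely many rules
\[
\tup{p,\gamma}\xrightarrow{a\mid g}\tup{p',\beta}.
\]
Here $a$ is an input letter or $\epsilon$, the weight $g$ is a constant of $G$,
and $\beta$ is a word of stack symbols. A pair $\tup{p,\gamma}$ has at most one
rule for each $a$, and if it has an $\epsilon$-rule, it has no other rule. A
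partial function $\varphi$ assigns constants of $X$ to some of the pairs that
have no $\epsilon$-rule.
\end{defi}

The rule above reads $a$ and changes a configuration $\tup{p,\gamma\alpha}$ to
$\tup{p',\beta\alpha}$. Suppose that a run from $\tup{p_0,\gamma_0}$ reads $w$,
uses the weights $g_1,\dots,g_k$ in this order, and ends in
$\tup{p,\gamma\alpha}$ with $\varphi(p,\gamma)$ defined. There is at most one
such run, and the \emph{output} on $w$ is
\[
g_1\cdots g_k\,\varphi(p,\gamma)\in X.
\]
If there is no such run, the output is undefined. Two transducers are
\emph{equivalent} if they compute the same partial function. For $X=G$ with
left multiplication, these are the usual transducers with outputs in $G$.

\begin{exa}\label{exa:twosided}
Let $X$ be the free group on $\{\mathsf a,\mathsf b\}$, and let $G$ be the
group of maps $z\mapsto uzv$ with $u,v\in X$. Put $g(z)=\mathsf{ab}z$ and
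$g'(z)=z\mathsf{ba}$. Consider two transducers with final value $\mathsf a$,
one using $g$ for every input letter and the other using $g'$. They are
equivalent because $(\mathsf{ab})^k\mathsf a=\mathsf a(\mathsf{ba})^k$.
Their products of weights differ on every nonempty input. \qed
\end{exa}

In the next two sections we fix an admissible action with bound $c$.

\section{Weighted Terms and Their Levels}\label{sec:terms}
We represent configurations by terms and their behaviour by labelled trees.
The labels are slightly more general than outputs, so that one label can record
a closed subgroup.

\subsection{Output Trees}
Let $X_\bot=X\cup\{\bot\}$, where $G$ fixes $\bot$, and let
$\Omega=\N\times X_\bot^{\,c}$. The first component of a label in $\Omega$ is
its \emph{tag}. The group acts on the other components and preserves tags. We
identify $\xi\in X_\bot$ with $(0,\xi,\dots,\xi)$.

A \emph{tree} over a finite alphabet $\Sigma$ is a function
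$f:\Sigma^*\to\Omega$. We put $(gf)(w)=g\,f(w)$ and $(f/u)(w)=f(uw)$. The
\emph{level} $\el(f,f')$ is the least length of a word on which $f$ and $f'$
differ, or $\infty$ if $f=f'$. Clearly $\el(gf,gf')=\el(f,f')$ and
$\el(f/u,f'/u)\ge\el(f,f')-|u|$. Moreover,
\begin{equation}\label{eq:ultra}
\el(f,f')>\el(f,f'')\quad\text{implies}\quad\el(f',f'')=\el(f,f'').
\end{equation}
The subgroup
\[
\Stab_k(f)=\{g\in G\mid\el(gf,f)\ge k\}
\]
is closed, since it is the stabilizer of the points that occur in $f$ at depth
less than $k$. It can only grow when $k$ decreases.

\subsection{Weighted Grammars}
Fix a finite set of nonterminals, all of the same arity $m\ge2$.

\begin{defi}
A \emph{graph} is a finite set of nodes, each of which is
\begin{itemize}
\item a variable node, labelled by one of $x_1,x_2,\dots$,
\item a leaf, labelled by an element of $\Omega$, or
\item an inner node $A(g_1z_1,\dots,g_mz_m)$, where $A$ is a nonterminal,
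$g_i\in G$, and the children $z_i$ are nodes.
\end{itemize}
Cycles are allowed. A \emph{term} $gz$ consists of a weight $g\in G$ and a node
$z$, called its \emph{root}. The terms $h(gz)=(hg)z$ are its \emph{multiples}.
\end{defi}

We identify terms that have the same unfolding. A term or a pair of terms has
\emph{size at most} $s$ if it lies in a graph with at most $s$ nodes. It is
\emph{ground} if the graph has no variable nodes. The term $E[V_1,\dots,V_m]$
is obtained from $E$ by replacing each $hx_i$ with $hV_i$.

\begin{defi}
A \emph{grammar} assigns a term $R_{A,a}$ to each nonterminal $A$ and letter
$a\in\Sigma$. This term lies in an acyclic graph with variables among
$x_1,\dots,x_m$. Its weights are products of constants, and its leaves are
labelled by constants of $X$ or by $\bot$.
\end{defi}

A \emph{step} with the letter $a$ changes a term $T$ to a term $T/a$. If
$T=gA(T_1,\dots,T_m)$, then $T/a=gR_{A,a}[T_1,\dots,T_m]$. If the root of $T$
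is a leaf, then $T/a$ is a leaf labelled $\bot$. If the root is a variable,
then $T/a$ is undefined. We extend the notation to words, and say that $T$
\emph{exits at $u$ through $gx_i$} if $T/u=gx_i$.

Let $\rho\ge1$ bound the sizes of the terms $R_{A,a}$. A step is carried out by
adding at most $\rho$ nodes to the graph, without changing the old nodes. The
new root, and every child of a new node, is a new node or a child of the old
root.

Given a tuple $\sigma=(\sigma_1,\sigma_2,\dots)$ of trees, a term $T$ denotes a
tree $T\sigma$. We put $(gx_i)\sigma=g\sigma_i$. For any other term $T=gz$, the
label $(T\sigma)(\epsilon)$ is $g\omega$ if $z$ is a leaf labelled $\omega$,
and $\bot$ if $z$ is an inner node. The remaining labels are given by
$(T\sigma)(aw)=((T/a)\sigma)(w)$. We write $\sigma_x$ for the component that
belongs to the variable $x$, and omit $\sigma$ for ground terms.

The following translation is the standard one with weights added. It is proved
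in Appendix~\ref{app:translation}.

\begin{prop}\label{prop:translation}
Given two deterministic pushdown transducers, one can compute a grammar and
ground terms $T,U$, built from constants, such that the transducers are
equivalent if and only if $\el(T,U)=\infty$.
\end{prop}

For a term $T$ and a word $w$ there are two possibilities. If $w=uw'$ and $T$
exits at $u$ through $gx$, then $(T\sigma)(w)=g\sigma_x(w')$. If $T$ exits at
no prefix of $w$, then $(T\sigma)(w)$ does not depend on $\sigma$. Hence
\begin{equation}\label{eq:cong}
\el(T\sigma,T\sigma')\ \ge\
\min\{\,|u|+\el(\sigma_x,\sigma'_x)\mid
T\text{ exits at }u\text{ through a multiple of }x\,\}.
\end{equation}
Steps commute with substitution until an exit is reached. The same case
distinction therefore gives
$E[V_1,\dots,V_m]\sigma=E(V_1\sigma,\dots,V_m\sigma)$.

We also need a cyclic substitution. Suppose that a graph contains a term $P$
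whose root is not labelled by the variable $x$. Replace every $hx$ in the graph
with $hP$, including the occurrences inside $P$, and delete the nodes labelled
$x$. Write $T^\circ$ for the term that results from $T$. In particular
$(hx)^\circ=hP^\circ$.

\begin{lem}\label{lem:loop}
$\el(T\sigma,T^\circ\sigma)\ge\el(\sigma_x,P\sigma)$ for all $T$ and $\sigma$.
\end{lem}
\begin{proof}
Let $\sigma'$ be $\sigma$ with $\sigma_x$ replaced by $P^\circ\sigma$. We have
$T^\circ/u=(T/u)^\circ$ whenever $T/u$ is defined, and so
$T^\circ\sigma=T\sigma'$. By~\eqref{eq:cong},
$\el(T\sigma,T^\circ\sigma)\ge k$ where $k=\el(\sigma_x,P^\circ\sigma)$. We are
done if $k=\infty$. Otherwise, apply~\eqref{eq:cong} to $P$, which does not
exit at $\epsilon$ through a multiple of $x$. This gives
$\el(P\sigma,P^\circ\sigma)>k$, and then $\el(\sigma_x,P\sigma)=k$
by~\eqref{eq:ultra}.
\end{proof}

\subsection{Levels of Terms of a Given Size}
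For a fixed grammar, let $\Lambda(s)$ be the set of all finite levels
$\el(T,U)$ of ground pairs of size at most $s$. The weights and leaf labels of
these pairs are arbitrary. They need not be constants.

\begin{lem}\label{lem:local}
Each set $\Lambda(s)$ is finite. Given the grammar, $s$ and $\ell$, it is
decidable whether $\ell\in\Lambda(s)$.
\end{lem}
\begin{proof}
Permuting the nonzero tags does not change a level, so we may assume that all
tags are at most $s$. The \emph{shape} of a pair is obtained by replacing each
of its weights with a separate variable over $G$, and each point of $X$ in a
leaf label with a separate variable over $X$. There are finitely many shapes.

Steps do not inspect weights. For a fixed shape and a word $w$, the condition
$T(w)=U(w)$ is therefore a computable finite conjunction of equations, unless
it is false outright because the tags or the positions of $\bot$ differ. If it
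is false outright for some $w$, all pairs of this shape have level at most
$|w|$. Otherwise (A1) gives a number $k$ such that the conditions for
$|w|\le k$ imply all the others. Then all finite levels of this shape are at
most $k$. This proves finiteness.

The condition $\el(T,U)=\ell$ is a Boolean combination of the conditions for
$|w|\le\ell$. By (A2) we can decide whether some pair of a given shape
satisfies it.
\end{proof}

The lemma does not by itself let us compute the largest element of
$\Lambda(s)$. The procedure of the next section guesses upper bounds for
finitely many of these sets and verifies them together.

\section{Deciding Equivalence}\label{sec:decide}
\subsection{The Procedure}
Fix a grammar. For each $A$ and $i$, consider the words at which
$A(x_1,\dots,x_m)$ exits through a multiple of $x_i$. They do not depend on the
weights, and they effectively form a context-free language. If this language is
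nonempty, we call $i$ \emph{live} for $A$ and compute one of its words
$u_{A,i}$. Let $D\ge1$ be larger than all the lengths $|u_{A,i}|$, and put
\begin{gather*}
J=\rho D^2,\qquad K=J+2D,\qquad n=m^{D+1},\\
b=m^{D+2}+\rho K+\rho D(m+2),\qquad r=n(c+1).
\end{gather*}
For numbers $S$ and $M$, define
\[
B(S,M)=(SM+1)\bigl(J+D+(c+1)Q^2\bigr),
\quad\text{where}\quad
Q=\bigl(S+\rho K(SM+1)\bigr)(|\Sigma|+1)^D.
\]

\begin{defi}
A \emph{schedule} is a tuple $(e_0,\dots,e_r)\in\N^{r+1}$. It determines the
numbers
\[
s_0=0,\qquad s_{i+1}=2s_i+b(e_i+2)+\rho e_i,\qquad
M=\sum_{i=0}^r(e_i+1).
\]
It is \emph{valid below $\ell$} if, for each $i\le r$, every element of
$\Lambda(s_i+b)$ that is smaller than $\ell$ is at most $e_i$.
\end{defi}

The procedure takes a pair $(T,U)$ of size at most $S_0$, as produced by
Proposition~\ref{prop:translation}.
\begin{enumerate}
\item Enumerate the schedules. For each one put $S=\max(S_0,s_r+b)$. Stop at
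the first schedule for which no set $\Lambda(s_i+b)$, $i\le r$, contains a
number $\ell$ with $e_i<\ell\le B(S,M)$.
\item Answer ``equivalent'' if $T$ and $U$ agree on all words of length at most
$B(S,M)$, and ``inequivalent'' otherwise.
\end{enumerate}

\begin{thm}\label{thm:main}
Equivalence of deterministic pushdown transducers over an admissible action is
decidable. The algorithm is uniform in the bound $c$ and in the decision
procedure of \textup{(A2)}.
\end{thm}

The theorem rests on the following estimate, which is proved in the next two
subsections.

\begin{lem}\label{lem:bound}
Let $(T,U)$ be a ground pair of size at most $S$ and finite level $\ell$. If a
schedule is valid below $\ell$, then $\ell\le B(S,M)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All tests are effective by Lemma~\ref{lem:local} and (A2). Since $s_i$ depends
only on $e_0,\dots,e_{i-1}$, we can successively choose $e_i$ as an upper bound
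of the finite set $\Lambda(s_i+b)$. This schedule passes the test, so the
enumeration stops.

Consider the schedule at which it stops. Suppose that some $\Lambda(s_i+b)$
contains a number $\ell>e_i$, and take the least such $\ell$ over all $i$. The
schedule is valid below $\ell$, and $s_i+b\le S$. Lemma~\ref{lem:bound} gives
$\ell\le B(S,M)$, which contradicts the test. So the schedule is valid below
every number. By Lemma~\ref{lem:bound} again, the level of the input pair is
infinite or at most $B(S,M)$.
\end{proof}

\subsection{Sequences with Common Tails}
We first bound the sequences of pairs whose levels decrease and which grow
linearly over a fixed tuple of trees.

\begin{lem}\label{lem:sequence}
Let a schedule be valid below $\ell$. For $1\le j\le N$, let $(E_j,F_j)$ be a
pair of size at most $bj$ with variables among $x_1,\dots,x_n$. Suppose that
for some $\sigma$ the levels $\ell_j=\el(E_j\sigma,F_j\sigma)$ satisfy
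$\ell>\ell_1>\dots>\ell_N$. Then $N\le M$.
\end{lem}
\begin{proof}
Call such a sequence a \emph{stage-$i$ sequence} if it satisfies the
assumptions with the size bound $s_i+bj$ in place of $bj$. Put
$H_x=\Stab_{\ell_1+1}(\sigma_x)$. The \emph{rank} of a nonempty sequence is
\[
\sum_x\bigl(1+\hgt(H_x)\bigr),
\]
where $x$ ranges over the variables that occur in it. The rank lies between $0$
and $r$. Deleting an initial part of the sequence does not increase it, because
the groups $H_x$ can only grow.

Let $i\le r$ and $e=e_i$. We show that a stage-$i$ sequence of length
$N\ge e+2$ yields a stage-$(i+1)$ sequence of length $N-e-1$ and smaller rank.
The lemma follows, since the given sequence has stage $0$ and the rank can fall
at most $r$ times. Note that $\ell_1\ge N-1>e$.

\smallskip\noindent\emph{Markers.}
Give the variables distinct nonzero tags that do not occur in $E_1$ or $F_1$.
Let $\omega_x\in\Omega$ consist of the tag of $x$ and at most $c$ points whose
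pointwise stabilizer is $H_x$, padded with $\bot$. Let $\mu_x$ be the tree with
$\omega_x$ at $\epsilon$ and $\bot$ elsewhere, and put
$k=\el(E_1\mu,F_1\mu)$.

The label $(E_1\mu)(u)$ has the tag of $x$ exactly when $E_1$ exits at $u$
through some $gx$, and then it equals $g\omega_x$. The same holds for $F_1$.
Thus, at a word of length less than $k$, either neither term exits, or they exit
through $gx$ and $g'x$ with $g^{-1}g'\in H_x$.

It follows that $E_1\sigma$ and $F_1\sigma$ agree on every word $w$ with
$|w|<k$ and $|w|\le\ell_1$. Indeed, if the terms exit at a prefix of $w$, their
labels are $g\sigma_x(w')$ and $g'\sigma_x(w')$ with $|w'|\le\ell_1$. These are
equal by the definition of $H_x$. If they do not exit, the labels are the same
as under $\mu$. Since the two trees differ on a word of length $\ell_1$, we get
$k\le\ell_1<\ell$.

Replacing each variable $x$ with a leaf labelled $\omega_x$ shows that
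$k\in\Lambda(s_i+b)$. By validity, $k\le e$.

\smallskip\noindent\emph{An equation.}
Let $u$ be a word of length $k$ on which $E_1\mu$ and $F_1\mu$ differ. Neither
term exits at a proper prefix of $u$, for then both would, and both labels at
$u$ would be $\bot$. If neither exited at $u$, the labels would also differ
under $\sigma$, giving $\ell_1\le e$. By symmetry we may therefore assume
$E_1/u=gx$. The term $P=g^{-1}(F_1/u)$ has size at most $s_i+b+\rho e$, and
\begin{equation}\label{eq:tail}
\el(\sigma_x,P\sigma)\ \ge\ \ell_1-e\ >\ \ell_{e+2}.
\end{equation}
Delete the first $e+1$ pairs of the sequence.

\begin{description}
\item[Case $P=hx$.] The labels at $u$ differ under $\mu$, so $h\notin H_x$.
By~\eqref{eq:tail}, $h\in\Stab_{\ell_{e+2}+1}(\sigma_x)$. Thus the group of $x$
has become strictly larger, and the rank has fallen.

\item[The root of $P$ is not labelled $x$.] Add the graph of $P$ to each
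remaining pair, and pass to $(E_j^\circ,F_j^\circ)$. By Lemma~\ref{lem:loop},
\eqref{eq:tail} and~\eqref{eq:ultra}, the levels are unchanged. The variable
$x$ has disappeared and no variable has been added, so the rank has fallen.
\end{description}
In both cases the pair with old index $j$ has size at most
\[
(s_i+bj)+(s_i+b+\rho e)=s_{i+1}+b(j-e-1).\qedhere
\]
\end{proof}

The next lemma replaces the fact that an unweighted pair cannot occur twice
along a shortest distinguishing word.

\begin{lem}\label{lem:repeat}
For any trees $f,f'$, the level $\el(gf,g'f')$ takes at most $c+1$ finite
values as $g$ and $g'$ range over $G$.
\end{lem}
\begin{proof}
Let $\ell_1>\dots>\ell_q$ be such values, say $\ell_j=\el(f,h_jf')$. For
$j\ge2$ we have $\el(h_1f',h_jf')=\ell_j$ by~\eqref{eq:ultra}. So $h_1^{-1}h_j$
lies in $\Stab_{\ell_j}(f')$ but not in $\Stab_{\ell_{j-1}}(f')$. These groups
form a strictly increasing chain, and (A3) gives $q-1\le c$.
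\end{proof}

\subsection{Balancing}
We now prove Lemma~\ref{lem:bound}. Let $T$ and $U$ lie in a ground graph
$\mathcal G$ with at most $S$ nodes, and let $a_1\cdots a_\ell$ be a shortest
word on which they differ.

Starting with $(T_0,U_0)=(T,U)$, we construct ground pairs $(T_t,U_t)$ for
increasing times $t$. Each has level $\ell-t$, and its two sides differ on
$a_{t+1}\cdots a_\ell$. We stop as soon as $t>\ell-D$. Until then, write
$v_t=a_{t+1}\cdots a_{t+D}$. An \emph{ordinary step} passes to the pair
$(T_t/a_{t+1},U_t/a_{t+1})$ at time $t+1$, which has the required properties.

A side \emph{stays} at time $t$ if its root is a leaf, or if its root has a
nonterminal $A$ such that $A(x_1,\dots,x_m)$ exits at no prefix of $v_t$,
including $v_t$ itself. If a side does not stay, a nonempty prefix of $v_t$
takes it to a multiple of a child of its root.

Suppose that $T_t=gA(Y_1,\dots,Y_m)$ stays. Put $E=gA(x_1,\dots,x_m)/v_t$. For
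live $i$, write $gA(x_1,\dots,x_m)/u_{A,i}=g_ix_i$ and put
\[
V_i=g_i^{-1}(U_t/u_{A,i}).
\]
For the other $i$, put $V_i=U_t$. \emph{Balancing the left side} means passing
to
\[
(T_{t+D},U_{t+D})=(E[V_1,\dots,V_m],\ U_t/v_t).
\]
For live $i$ we have $T_t/u_{A,i}=g_iY_i$, and so $\el(Y_i,V_i)>\ell-t-D$. The
term $E$ can exit only through variables with live indices.
By~\eqref{eq:cong}, $T_{t+D}$ agrees with $T_t/v_t=E[Y_1,\dots,Y_m]$ on all
words of length at most $\ell-t-D$. Hence the new pair has the required
properties.

If the root of $T_t$ is a leaf, we take $E$ to be a leaf labelled $\bot$. In
either case $E$ is acyclic, and at most $\rho D$ non-variable nodes are
reachable from its root. We call $U_t$ the \emph{pivot} of the balancing. The
right side is balanced symmetrically.

We use the following policy. Before the first balancing both sides are
\emph{eligible}. After a balancing, the side just balanced is eligible at once,
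and the other side becomes eligible after $J$ ordinary steps. At each time, if
some eligible side stays, we balance one such side. Otherwise we make an
ordinary step. An \emph{interval} runs from time $0$, or from the end of a
balancing, to the start of the next balancing or to the end of the
construction.

\begin{lem}\label{lem:sink}
Let $t_1\le t_2$ lie in one interval. Suppose that a side stays at none of the
times $t_1,\dots,t_2-1$. Then its term at time $t_2$ is a multiple of $z/u$,
where $|u|<D$ and the node $z$ is reachable from its root at time $t_1$.
\end{lem}
\begin{proof}
Let $\tau\in[t_1,t_2]$ be the last time at which the term is a multiple of such
a node $z$. If $\tau<t_2$, a nonempty prefix of $v_\tau$ takes it to a multiple
of a child of $z$. By the choice of $\tau$, this prefix is longer than
$t_2-\tau$. Thus $t_2-\tau<D$.
\end{proof}

\begin{lem}\label{lem:wait}
Suppose that a balancing with pivot $W$ ends at time $t'$, and that the next
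interval contains $t'+J$. Then each term at time $t'+J$ is a multiple of some
$W/u$ with $|u|\le J+D$.
\end{lem}
\begin{proof}
This is immediate for the side of the pivot. The other side starts as
$E[V_1,\dots,V_m]$. It is eligible, so it stays at none of the times
$t',\dots,t'+J-1$. Whenever its root is a non-variable node of $E$ at one of
these times, it reaches a child of that node within $D$ steps. A path in $E$
has at most $\rho D$ such nodes. So within $\rho D^2=J$ steps the side becomes
a multiple of some $V_i$, which is a multiple of some $W/u'$ with $|u'|<D$.
\end{proof}

\begin{lem}\label{lem:count}
There are at most $SM$ balancings.
\end{lem}
\begin{proof}
A \emph{move} makes a step, replaces a term with a multiple of it, or replaces
a term with a child of its root. We first show that each pivot is obtained from
the preceding pivot $W$ by moves that include at most $K$ steps. If the
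interval between the two balancings has fewer than $J$ steps, the same side is
balanced again, and the new pivot is $W/u$ with $|u|\le J+D$. Otherwise we use
Lemma~\ref{lem:wait} for the first $J$ steps of the interval. From then on both
sides are eligible, so Lemma~\ref{lem:sink} applies and contributes fewer than
$D$ further steps. By Lemma~\ref{lem:sink}, the first pivot is obtained in the
same way from a node of $\mathcal G$.

We thus have one sequence of moves that starts in $\mathcal G$ and visits all
the pivots in order. Carry it out by adding nodes to $\mathcal G$. The
\emph{anchor} of a pivot is the last root in this sequence, up to and including
the pivot, that belongs to the original graph $\mathcal G$. It suffices to show
that each node $z$ of $\mathcal G$ is the anchor of at most $M$ pivots.

Unfold $z$ to depth $D+1$, and replace the nodes at that depth with distinct
variables. The resulting term $Z$ has at most $n$ variables and at most
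$m^{D+2}$ nodes. Let $\sigma$ be the tuple of trees denoted by the replaced
nodes.

Let $W$ be the $j$-th pivot with anchor $z$, and consider the moves from the
last visit of $z$ to $W$. Every pivot met on the way has anchor $z$, so these
moves include at most $jK$ steps. Every root on the way is $z$ or a node
created since that visit. The children of these created nodes are other such
nodes or children of $z$. We can therefore apply the same moves to $Z$. This
gives a term $\widetilde W$ such that $\widetilde W\sigma$ is the tree of $W$.
It has size at most $m^{D+2}+\rho jK$, and all its variables are at distance at
least $D+1$ from its root.

A step reduces this distance by at most one, so $\widetilde W/u$ is defined for
all $|u|\le D$. Use $\widetilde W$ in place of $W$ in the formula for the
balanced pair. We obtain a pair $(E_j,F_j)$ that denotes the balanced pair
under $\sigma$. Besides the nodes of $\widetilde W$, it needs at most $\rho D$
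nodes for $E$, for each of the $m$ terms $V_i$, and for $\widetilde W/v_t$. Its
size is thus at most
\[
m^{D+2}+\rho jK+\rho D(m+2)\le bj.
\]
The tuple $\sigma$ depends only on $z$. The levels of these pairs are smaller
than $\ell$ and strictly decrease with $j$. By Lemma~\ref{lem:sequence} there
are at most $M$ of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bound}]
It remains to bound the lengths of the intervals. For the first interval put
$t_1=0$. For a later interval with at least $J$ steps, let $t_1$ be the time
$J$ steps after its start.

By the sequence of moves in the proof of Lemma~\ref{lem:count}, every pivot has
size at most $S+\rho KSM$. By Lemma~\ref{lem:wait}, each term at time $t_1$ has
size at most $S+\rho K(SM+1)$. Both sides are eligible from $t_1$ to the end of
the interval. By Lemma~\ref{lem:sink}, throughout this part of the interval
each side is a multiple of one of at most $Q$ fixed terms. Different times have
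different levels. By Lemma~\ref{lem:repeat}, each of the at most $Q^2$ pairs of
fixed terms occurs at most $c+1$ times.

Every interval therefore has at most $J+(c+1)Q^2$ steps. There are at most
$SM+1$ intervals and at most $SM$ balancings, each of which advances the time
by $D$. Fewer than $D$ letters remain at the end. Adding these numbers gives
$\ell\le B(S,M)$.
\end{proof}

\section{Applications}\label{sec:appl}
We verify admissibility for several actions, and then show that
Theorem~\ref{thm:main} does not extend to all groups with decidable word
problem.

\subsection{Linear and Projective Actions}
\begin{prop}\label{prop:linear}
The actions of $\GL_d(\C)$ on $\C^d$ and on $\mathbb P^{d-1}(\C)$, with
rational matrices and points as constants, are admissible. The bounds are $d$
and $d(d+1)/2$, respectively.
\end{prop}
\begin{proof}
An equation amounts to finitely many polynomial equations over $\Q$ in the
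entries of its variables. In the projective case we represent points by nonzero
vectors and express equality by the vanishing of $2\times2$ minors. Hilbert's
basis theorem gives (A1), and the decidability of the first-order theory of the
field $\C$ gives (A2).

A closed subgroup $H$ is the pointwise stabilizer of its set $\Fix(H)$ of fixed
points. So a strict chain of closed subgroups gives a strict chain of such
sets. In the linear case they are subspaces of $\C^d$. In the projective case
$\Fix(H)$ is defined by quadratic forms, namely the minors of $(h\xi,\xi)$ for
$h\in H$. It is therefore determined by the space of quadratic forms vanishing
on it, which is a subspace of a space of dimension $d(d+1)/2$.
\end{proof}

\begin{cor}\label{cor:linear}
Equivalence is decidable for deterministic pushdown transducers with weights in
$\GL_d(\Q)$ and outputs in $\Q^d$ or in $\mathbb P^{d-1}(\Q)$. The dimension $d$
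may be part of the input.
\end{cor}

The theorem of~\cite{Sen99} is the case of matrices acting on matrices by left
multiplication. The following cases involve nontrivial stabilizers.
\begin{itemize}
\item \emph{Discounted sums.} Let each rule have a rational cost $\beta$ and a
nonzero rational discount $\lambda$. The maps $x\mapsto\lambda x+\beta$, which
act linearly on the vectors $(x,1)$, give a run the value
$\sum_i\beta_i\prod_{j<i}\lambda_j$.

\item \emph{Continued fractions.} The maps $x\mapsto\beta+\lambda/x$ with
$\lambda\ne0$ act on $\mathbb P^1(\Q)$. They give a run the value of the
generalized continued fraction that it spells out.

\item \emph{Recursive programs.} Let each rule execute an invertible affine
assignment $\theta$ to global variables, and let the program finally return a
polynomial $f$ in these variables, all with rational coefficients. The maps
$f\mapsto f\circ\theta$ act invertibly on the polynomials of bounded degree,
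and the output of a run is $f\circ\theta_k\circ\dots\circ\theta_1$. So we can
decide whether two such programs return the same result for every input word
and all initial values.
\end{itemize}

\subsection{Strings Written from Both Ends}
A \emph{two-ended transducer} has a pair $(u,v)$ of output words on each rule,
and words as final values. A run with the pairs $(u_1,v_1),\dots,(u_k,v_k)$ and
final word $z$ outputs
\[
u_1\cdots u_k\,z\,v_k\cdots v_1.
\]
The place where the two ends meet is not marked. As in
Example~\ref{exa:twosided}, it may differ between equivalent transducers.

\begin{cor}
Equivalence of two-ended deterministic pushdown transducers is decidable. In
particular, given two ordinary deterministic pushdown transducers, it is
decidable whether they have the same domain and the output of one is always the
reverse of the output of the other.
\end{cor}
\begin{proof}
Let the output letters be $1,\dots,q$. The morphism $\pi$ given by
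$\pi(j)=\left(\begin{smallmatrix}q+1&j\\0&1\end{smallmatrix}\right)$ is
injective, because the upper right entry of $\pi(z)$ has the letters of $z$ as
its digits in base $q+1$. Let $(u,v)$ act on the space of $2\times2$ matrices
by the invertible linear map $Y\mapsto\pi(u)Y\pi(v)$, and apply
Corollary~\ref{cor:linear}. For the second statement, replace each output word
$u$ of a rule with $(u,\epsilon)$ in one transducer and with $(\epsilon,u^R)$
in the other, and reverse the final words of the latter.
\end{proof}

\subsection{Hyperbolic Groups}
Let a group $G$ act on itself by left multiplication. The only closed subgroups
are $\{1\}$ and $G$, so (A3) holds with $c=1$. Our equations are ordinary
equations over $G$ with constants. For a word-hyperbolic group $G$ we use two
known theorems.
\begin{itemize}
\item Every system of equations over $G$ in finitely many variables is
equivalent to a finite subsystem. This is due to Sela~\cite{Sel09} in the
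torsion-free case and to Weidmann and Reinfeldt~\cite{WR19} in general.
\item It is decidable whether a finite system of equations and inequations with
constants has a solution in $G$. This is due to Dahmani and
Guirardel~\cite{DG10}.
\end{itemize}
They give (A1) and (A2), and hence the following.

\begin{cor}
For every hyperbolic group $G$, equivalence of deterministic pushdown
transducers with outputs in $G$ is decidable.
\end{cor}

Kapovich~\cite{Kap05} constructed hyperbolic groups that are not linear, so
this is not a special case of~\cite{Sen99}.

\subsection{A Group with Undecidable Equivalence}
We use a central extension of a wreath product, of a kind that goes back to
Hall~\cite{Hal54}.

\begin{thm}\label{thm:undec}
There is a finitely generated solvable group $G$ with decidable word problem
such that equivalence of deterministic pushdown transducers with outputs in $G$
is undecidable. This holds even for two transducers with the same underlying
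one-counter automaton.
\end{thm}
\begin{proof}
Let $I$ be the set of numbers $2^k(2j+1)$ such that the $k$-th Turing machine
halts on the empty input within $j$ steps. This set is decidable. Let $L$ be
the space of finitely supported functions $\Z\to\mathbb F_2$, with the
shift-invariant bilinear form
$\beta(f,f')=\sum_{i'-i\in I}f(i)f'(i')$. The product
\[
(f,\alpha)(f',\alpha')=(f+f',\ \alpha+\alpha'+\beta(f,f'))
\]
makes $L\times\mathbb F_2$ a nilpotent group. Let $G$ be its semidirect product
with the infinite cyclic group generated by the shift $\tau$. Put
$y=(\delta_0,0)$, where $\delta_i$ is the indicator function of $i$. Then $G$
is solvable and is generated by $y$, $\tau$ and $(0,1)$. Products and inverses
can be computed in these coordinates, so the word problem is decidable. For
$i>0$, the element $y_i=\tau^iy\tau^{-i}=(\delta_i,0)$ commutes with $y$
exactly when $i\notin I$.

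Given $k$, take a deterministic one-counter automaton for
$\{\mathsf a^j\#\mathsf b^j\mid j\ge0\}$. Give the letters $\mathsf a$, $\#$
and $\mathsf b$ the weights $\tau^{2^{k+1}}$, $y$ and $\tau^{-2^{k+1}}$. The
first transducer starts with an $\epsilon$-rule of weight $y\tau^{2^k}$ and has
the final value $\tau^{-2^k}$. The second starts with the weight $\tau^{2^k}$
and has the final value $\tau^{-2^k}y$. Their outputs on
$\mathsf a^j\#\mathsf b^j$ are $yy_i$ and $y_iy$, where $i=2^k(2j+1)$. They are
equivalent if and only if the $k$-th machine never halts.
\end{proof}

\section{Related Work}
The closest results are those of S\'enizergues on transducers with outputs in
abelian and linear groups~\cite{Sen98,Sen99}. They concern a group acting on
itself, where the stabilizer of every point is trivial.

Balancing and the elimination of variables originate in S\'enizergues' proof
for deterministic pushdown automata~\cite{Sen01} and were developed further by
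Stirling~\cite{Sti01}. We use them in the form given by
Jan\v{c}ar~\cite{Jan21}. Cyclic terms, the path through the pivots, and the
verification of a guess by a least counterexample are all taken from his
approach. Lemma~\ref{lem:sequence} extends his bound on $(n,s,g)$-sequences,
and our schedules correspond to the candidate bases of~\cite{Jan21,JS19}. What
we add is the treatment of all weights of a shape at once, the markers that
record stabilizers, and the use of stabilizer chains in
Lemmas~\ref{lem:sequence} and~\ref{lem:repeat}.

Hilbert's basis theorem was applied to word equations by Albert and
Lawrence~\cite{AL85} and, independently, by Guba. Culik and
Karhum\"aki~\cite{CK86} applied the resulting compactness to transducers by
treating their outputs as unknowns, as we do in Lemma~\ref{lem:local}. Seidl,
Maneth and Kemper~\cite{SMK18} used polynomial ideals to decide equivalence of
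deterministic top-down tree-to-string transducers. Their output mechanism is
more general than two-ended writing, but both transducers read the same tree.
In our setting each transducer imposes its own tree structure on the input.

For weighted automata over a field with a deterministic counter, Mathew,
Penelle, Saivasan and Sreejith~\cite{MPSS23} proved that equivalence is
decidable, with no assumption of invertibility. For probabilistic pushdown
automata, Forejt, Jan\v{c}ar, Kiefer and Worrell~\cite{FJKW14} showed that
equivalence is interreducible with multiplicity equivalence of context-free
grammars, whose decidability is open.

\section{Conclusions}
Equivalence of deterministic pushdown transducers is decidable over every
admissible group action. The proof needs only three properties of the output
domain, and each can be checked without reference to automata. They hold for
linear and projective actions and for hyperbolic groups. They cannot be
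replaced by the decidability of the word problem.

Corollary~\ref{cor:linear} decides whether two weighted automata with
deterministic stacks and invertible matrices agree for every initial vector. It
does not decide whether they agree for one given initial vector, and it does
not allow singular matrices. Our balancing step recovers a subterm from a
single short word by inverting a weight. In those two problems one would need a
linear combination of several words, and the result would no longer be a term.
We leave both problems open.

\appendix
\section{From Transducers to Grammars}\label{app:translation}

\begin{proof}[Proof of Proposition~\ref{prop:translation}]
Take the disjoint union of the two transducers, with states $p_1,\dots,p_m$.
Let $\Sigma$ consist of the input letters and a new letter $\$$. Starting from
a configuration $\tup{p,\gamma}$ with one stack symbol, follow the
$\epsilon$-rules. Exactly one of the following happens.
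\begin{enumerate}
\item The run reaches $\tup{p',\epsilon}$ with a product of weights $g$.
\item The run reaches $\tup{p',\gamma'\beta}$ with a product of weights $g$,
and $\tup{p',\gamma'}$ has no $\epsilon$-rule.
\item The run is infinite.
\end{enumerate}
The first two cases are reachability questions for regular sets of pushdown
configurations, and so are decidable~\cite{BEM97}. In these cases we find the
last configuration and $g$ by simulation.

Introduce a nonterminal $A_{p,\gamma}$ for each pair of the second or third
kind. Define acyclic terms $[p,\alpha]$ by induction on the length of $\alpha$:
\[
[p_i,\epsilon]=x_i,\qquad
[p,\gamma\alpha]=
\begin{cases}
g\,[p',\alpha] & \text{in case 1},\\
A_{p,\gamma}([p_1,\alpha],\dots,[p_m,\alpha]) & \text{in cases 2 and 3}.
\end{cases}
\]
For $A=A_{p,\gamma}$ in case 2, put
\begin{align*}
R_{A,a}&=gh\,[p'',\beta'\beta]
&&\text{if there is a rule }
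\tup{p',\gamma'}\xrightarrow{a\mid h}\tup{p'',\beta'},\\
R_{A,\$}&=g\,\varphi(p',\gamma')
&&\text{if $\varphi(p',\gamma')$ is defined},
\end{align*}
where $\varphi(p',\gamma')$ is regarded as a leaf. All other right-hand sides
are leaves labelled $\bot$.

By induction on $\beta$, the term $[p,\beta\alpha]$ is obtained from
$[p,\beta]$ by substituting $[p_i,\alpha]$ for each $x_i$. Let $T(p,\alpha)$ be
$[p,\alpha]$ with every variable replaced by a leaf labelled $\bot$. Its label
at $\epsilon$ is $\bot$, and the definitions give the following.
\begin{itemize}
\item Suppose that $\epsilon$-rules followed by a rule for the letter $a$ take
$\tup{p,\alpha}$ to $\tup{q,\alpha'}$ with a product of weights $g$. Then
$T(p,\alpha)/a=g\,T(q,\alpha')$.
\item Suppose that $\epsilon$-rules take $\tup{p,\alpha}$ to
$\tup{q,\gamma\alpha'}$ with a product of weights $g$, and that
$\varphi(q,\gamma)$ is defined. Then $T(p,\alpha)/\$=g\,\varphi(q,\gamma)$.
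\item Every other step from $T(p,\alpha)$ leads to a leaf labelled $\bot$.
\end{itemize}
By induction on the input word $w$, the tree of an initial configuration
carries the output for $w$ at $w\$$ whenever this output is defined. All its
other labels are $\bot$. So the trees of the two initial configurations are
equal if and only if the transducers are equivalent.
\end{proof}

\end{document}
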